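\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Bor}{\mathsf{B}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hy}{\hat{y}}
\newcommand{\wo}{w_\circ}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Recognizing the cluster algebra of a braid variety}
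\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weave and Deodhar cluster structures on a braid variety $X(\beta)$ are known to coincide. We compare the weave structure with an \emph{arbitrary} cluster structure on $X(\beta)$, in every Lie type. The two agree, up to frozen factors and orientation, if and only if $\dim X(\beta)$ specified affine coordinates are cluster monomials of the latter. For an open Richardson variety, one function for each coatom of the Bruhat interval suffices. Consequently, every Schubert cell has exactly one cluster algebra structure with its standard boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Casals, Galashin, Gorsky, Shen, Sherman-Bennett and Simental proved in \cite{Compare} that two independently built cluster structures on a braid variety are the same. The purpose of this article is to replace one of the two by an arbitrary cluster structure, and to give a finite criterion, both necessary and sufficient, for the agreement to persist.

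The criterion only asks that certain functions be cluster monomials. They may belong to different seeds, and no seed or exchange relation has to be known.

\subsection{Scientific context}
Cluster structures on braid varieties were constructed with weaves in \cite{CGGLSS} and with Deodhar geometry in \cite{GLSB}. Two lines of earlier work bear on our question.

\begin{enumerate}
\item \emph{Comparison of given constructions.} The main theorem of \cite{Compare} matches a weave seed with a Deodhar seed, by identifying their tori, variables and 2-forms. Later comparisons treat $i$-boxes and weaves \cite{HJKP}, the seeds of Leclerc and M\'enard \cite{Bi}, double Bott--Samelson cells and braid varieties \cite{Miz}, and relabeled positroid structures \cite{Wu}. In each case both structures are given explicitly.

\item \emph{Abstract uniqueness.} Cao and Li proved that the set of \emph{all} cluster variables determines a cluster structure \cite{CL}. The underlying variety does not in general: Zhou found a cluster variety with two inequivalent cluster structures \cite{Zhou}.
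\end{enumerate}

\subsection{Main result}
Let $\beta=i_1\cdots i_l$ be a braid word with Demazure product $\delta(\beta)=\wo$. In the notation of Appendix~\ref{app}, its braid variety is
\[
X(\beta)=\{(z_1,\dots,z_l)\in\C^l : B_{i_1}(z_1)\cdots B_{i_l}(z_l)\Bor=\wo\Bor\}.
\]
A crossing $k$ is \emph{solid} if $\delta(i_1\cdots i_k)=\delta(i_1\cdots i_{k-1})$. There are $\dim X(\beta)$ solid crossings.

A \emph{cluster structure} will be any skew-symmetrizable seed pattern of geometric type, with frozen variables inverted, such that the coordinate ring lies between its cluster algebra and its upper cluster algebra. Cluster monomials are taken up to units. Two structures are \emph{equivalent} if they differ only by rescaling variables by units and reversing connected components of the quiver. Equivalent structures have the same cluster tori and the same cluster monomials. See Section~\ref{sec:seeds} for precise definitions.

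\begin{mdframed}
\begin{main}[Recognition of the weave cluster structure]
Let $\cK$ be any cluster structure on $X(\beta)$. Then its exchange matrices have full rank, and the following are equivalent:
\begin{enumerate}
\item $\cK$ is equivalent to the weave cluster structure.
\item Some weave torus is a cluster torus of $\cK$.
\item For every solid crossing $k$, the coordinate $z_k$ is a cluster monomial of $\cK$.
\end{enumerate}
\end{main}
\end{mdframed}

The main content is $(3)\Rightarrow(1)$. For the Deodhar structure, condition (2) is the equality of tori in \cite{Compare}, and the agreement of variables and exchange matrices, up to equivalence, follows from it alone. For that pair \cite{Compare} also matches the normalizations, which cannot be done for an arbitrary $\cK$.

For Richardson varieties fewer functions are needed. Let $v\le w$ and let $\gamma$ be a reduced word for $w$, so that the Schubert cell $C_w$ has coordinates $z_1,\dots,z_{\ell(w)}$. The open Richardson variety $\cR_{v,w}\subset C_w$ is the braid variety $X(\gamma\gamma^c)$, where $\gamma^c$ is a reduced word for $v^{-1}\wo$ \cite[Theorem 3.14]{CGGLSS}. Let $K_{v,w}$ be its closure in $C_w$. Each element $u\lessdot w$ covered by $w$ is obtained by deleting a unique letter of $\gamma$. We write $z_u$ for the coordinate at that letter.

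\begin{thm}\label{thm:rich}
For any cluster structure $\cK$ on $\cR_{v,w}$, the following are equivalent:
\begin{enumerate}
\item $\cK$ is equivalent to the weave cluster structure.
\item The subalgebra $\C[K_{v,w}]\subseteq\C[\cR_{v,w}]$ is generated by cluster monomials of $\cK$.
\item For every $u$ with $v\le u\lessdot w$, the function $z_u$ is a cluster monomial of $\cK$.
\end{enumerate}
\end{thm}

If $w=\wo$, condition (3) involves at most $\operatorname{rank}\G$ functions. Condition (2) names no function at all, and gives a uniqueness theorem.

\begin{cor}\label{cor:schubert}
For every $w$, the polynomial ring $\C[C_w]$ has, up to equivalence, exactly one structure of a cluster algebra with non-inverted frozen variables whose frozen variables cut out $C_w\setminus\cR_{e,w}$.
\end{cor}

The strongest conceivable statement is that condition (3) of the Main Theorem always holds, so that $X(\beta)$ has a single cluster structure up to equivalence. We neither prove nor disprove this.

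The proofs proceed by inverting one coordinate $t$ at a time. The open set $\{t\ne0\}$ is a smaller braid variety times $\C^\times$. We show that every cluster structure respects the resulting grading, and that the extreme terms of a cluster monomial are computed by Qin's freezing operator \cite{Qin}. The hypothesis therefore passes to the smaller variety. The product decomposition is the one attached to a trivalent weave vertex \cite{CGGS,CGGLSS}, and related decompositions were used with freezing by Bao and Ye to construct seeds \cite{BY}. Our use of the volume form follows Gross, Hacking and Keel \cite{GHK}. Table~\ref{table} locates the steps.

\begin{table}[h]
\caption{The ingredients of the comparison.}\label{table}
\begin{tabular}{|l|l|}
\hline
Proposition \ref{prop:torus} & A cluster torus determines its seed\\ \hline
Proposition \ref{prop:gradings} & Every cluster structure respects every grading\\ \hline
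Proposition \ref{prop:extreme} & Extreme terms of cluster monomials\\ \hline
Proposition \ref{prop:induction} & Solid coordinates force a weave torus\\ \hline
Proposition \ref{prop:richinduction} & Coatom coordinates force a weave torus\\ \hline
\end{tabular}
\end{table}

\section{Comparison of seeds}\label{sec:seeds}

In this section and the next, $R$ is a finitely generated factorial $\C$-algebra and $X=\Spec R$. We show here that two seeds of $R$ with the same torus are equivalent.

\subsection{Seeds of a fixed ring}
Consider a seed $\Sigma=(\mathbf x,\tilde B)$ with mutable variables $x_1,\dots,x_n$ and frozen variables $x_{n+1},\dots,x_m$. Here $\tilde B=(b_{jk})$ is an $m\times n$ integer matrix with skew-symmetrizable principal part. We assume that no column is zero, since the variable of a zero column is a unit and can be declared frozen. The \emph{components} of $\Sigma$ are those of the graph on $\{1,\dots,n\}$ with an edge $jk$ whenever $b_{jk}\ne0$. With $\hy_k=\prod_jx_j^{b_{jk}}$, the exchange relation is
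\begin{equation}\label{eq:exchange}
x_kx_k^*=M_k(1+\hy_k),\qquad M_k=\prod_j x_j^{\max(0,-b_{jk})}.
\end{equation}
Let $L=\C[\mathbf x^{\pm1}]$, and let $L_k$ be the Laurent ring of the seed mutated at $k$. Write $\cA(\Sigma)$ and $\cU(\Sigma)$ for the cluster and upper cluster algebras, with frozen variables inverted. For $J\subseteq\{1,\dots,n\}$, let $\Sigma_J$ be obtained by freezing $J$.

\begin{definition}
We call $\Sigma$ a \emph{seed of $R$}, or of $X$, if $\cA(\Sigma)\subseteq R\subseteq\cU(\Sigma)$. Its \emph{cluster torus} is $\Spec L$, and its mutation class is a \emph{cluster structure}. A \emph{cluster monomial} of $\Sigma$ is a unit of $R$ times a monomial in the variables of one seed in this class.

Two seeds $\Sigma,\Sigma'$ of $R$ are \emph{equivalent} if, after reindexing, their mutable variables satisfy
\[
x'_k\in R^\times x_k,\qquad \hy'_k=\hy_k^{\epsilon_k},
\]
where the signs $\epsilon_k=\pm1$ are constant on components. Two cluster structures are equivalent if they contain equivalent seeds.
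\end{definition}

This is Fraser's quasi-equivalence \cite{Fra}, extended to allow scalars and reversals. To \emph{reverse} a component is to negate its columns in $\tilde B$. This commutes with mutation and changes no cluster.

Part (1) of the next lemma is essentially due to Geiss, Leclerc and Schr\"oer \cite{GLSfact}.

\begin{lemma}\label{lem:basic}
Let $\Sigma$ be a seed of $R$.
\begin{enumerate}
\item We have $L=R[(x_1\cdots x_n)^{-1}]$. The group $R^\times$ is generated by $\C^\times$ and the frozen variables, and $x_1,\dots,x_n$ are pairwise non-associate primes of $R$.
\item We have $L_k\subseteq R_{(x_k)}$ and, for every $J$,
\[
R[x_j^{-1}:j\in J]=L\cap\bigcap_{k\notin J}L_k=\cU(\Sigma_J).
\]
In particular, $\Sigma_J$ is a seed of this localization.
\item The units of $L$ that restrict to a nonzero constant on the divisor $\{x_k=0\}$ form the group $\C^\times\hy_k^{\Z}$, and $\hy_k$ restricts to $-1$.
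\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from $\cA(\Sigma)\subseteq R\subseteq L$. The right side of \eqref{eq:exchange} is not a monomial and does not involve $x_k$. Hence a Laurent monomial in $\mathbf x$ that lies in $R\subseteq L_k$ has a nonnegative exponent at $x_k$. Units of $R$ and factors of $x_k$ are units of $L$. This gives the description of $R^\times$ and shows that the $x_k$ are irreducible and non-associate. They are prime because $R$ is factorial.

(2) By (1) for the mutated seed, $x_k^*$ is prime, and $L_k$ is the localization of $R$ at $x_k^*$ and the $x_j$ with $j\neq k$. Since $x_k^*\notin L^\times$, it is not associate to any $x_j$. Thus $L_k\subseteq R_{(x_k)}$. The denominator of an element of $L\cap\bigcap_{k\notin J}L_k$ can therefore only involve the $x_j$ with $j\in J$. Conversely, the localization lies in every Laurent ring of the class of $\Sigma_J$, and $\cU(\Sigma_J)$ lies in the middle term.

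(3) A unit of $L$ of order zero along $\{x_k=0\}$ does not involve $x_k$, so it is a scalar times a character of the torus $\Spec L_k$. The divisor meets this torus in the coset $\{\hy_k=-1\}$. The characters that are constant on this coset are the powers of $\hy_k$.
\end{proof}

In particular, every factor in $R$ of a cluster monomial is a cluster monomial.

\subsection{A torus determines its seed}
Factoriality was used to match variables in \cite[Section 4.3]{Compare}. Lemma~\ref{lem:basic}(3) matches the exchange matrices as well.

\begin{prop}\label{prop:torus}
Two seeds of $R$ are equivalent if and only if they have the same cluster torus. Corresponding mutations of equivalent seeds are equivalent. Hence equivalent cluster structures have the same cluster tori and cluster monomials.
\end{prop}

\begin{proof}
Equivalent seeds have the same torus by Lemma~\ref{lem:basic}(1). Suppose conversely that $L=L'$. Up to units, the mutable variables of either seed are the primes of $R$ that become invertible in $L$. So we can reindex to get $x'_k\in R^\times x_k$. By Lemma~\ref{lem:basic}(3), $\hy'_k=c\,\hy_k^{\epsilon_k}$ with $\epsilon_k=\pm1$, and restriction to $\{x_k=0\}$ gives $c=1$. Taking orders along $\{x_j=0\}$ gives $b'_{jk}=\epsilon_kb_{jk}$ for $j\le n$. If $b_{jk}\ne0$, then $b_{jk}b_{kj}$ and $b'_{jk}b'_{kj}$ are both negative, so $\epsilon_j=\epsilon_k$.

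For equivalent seeds, \eqref{eq:exchange} shows that $(x'_k)^*/x_k^*\in L^\times$. This ratio has order zero along each $\{x_j=0\}$, so it lies in $R^\times$. Thus $L_k=L'_k$, and the mutated seeds are equivalent.
\end{proof}

\section{Comparison of gradings}\label{sec:gradings}

We now turn to features shared by all seeds of $R$, equivalent or not. They allow us to compute with a cluster structure whose seeds are unknown.

\subsection{The volume form and group actions}
Fix a seed $\Sigma$ of $R$ and put $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_m$. For a primitive vector $a\in\Z^m$, let $\nu_a$ be the monomial valuation with $\nu_a(x_j)=a_j$. We use a standard fact: $\Omega$ has at most a simple pole along every divisorial valuation of $\C(X)$, and it has a pole exactly along the $\nu_a$. See \cite[Section 1]{GHK}, or apply \cite[Corollary 5.4]{JM} to a smooth toric compactification.

\begin{lemma}\label{lem:volume}
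Up to a scalar, $\Omega$ is the same for all seeds of $R$. Every automorphism of $X$ permutes the valuations $\nu_a$.
\end{lemma}

\begin{proof}
Consider the rational top forms with no pole along any prime divisor of $X$ and at most a simple pole along every divisorial valuation. Mutation changes $\Omega$ by a sign, and every prime divisor of $X$ meets $\Spec L$ or some $\Spec L_k$. So $\Omega$ is such a form. If $h\Omega$ is another one, then $h\in L$ and $\nu_a(h)\ge0$ for all $a$, so $h$ is constant. The line $\C\Omega$, and with it the set of poles of $\Omega$, thus depends only on $X$.
\end{proof}

\begin{prop}\label{prop:gradings}
Let $\Sigma$ be a seed of $R$.
\begin{enumerate}
\item Every algebraic action of $\C^\times$ on $X$ rescales each cluster variable. Every algebraic action of the additive group $\C$ on $X$ is trivial.
\item The $\Z$-gradings of $R$ are exactly those induced by assigning degrees to $x_1,\dots,x_m$ so that every $\hy_k$ has degree zero.
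\item If one seed of $R$ has full rank, then all seeds of $R$ do.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Gamma$ be $\C^\times$ or $\C$, and let $V\subset R$ be the finite-dimensional span of the orbit of $x_j$. The group $\Gamma$ permutes the countable set of valuations $\nu_a$. The stabilizer of each $\nu_a$ is therefore infinite, hence Zariski dense in $\Gamma$. Its translates of $x_j$ span $V$, so $\nu_a(f)\ge\nu_a(x_j)$ for all $f\in V$. As this holds for every $a$, the Laurent polynomial $f/x_j$ is constant. Thus $\Gamma$ acts on $x_j$ by a character, which is trivial if $\Gamma=\C$.

(2) For any grading, the $x_j$ and $x_k^*$ are homogeneous by (1), so $\deg\hy_k=0$ by \eqref{eq:exchange}. Conversely, such an assignment defines an action of $\C^\times$ on $\C(X)$ that preserves $L$ and each $L_k$. It preserves $R$ by Lemma~\ref{lem:basic}(2).

(3) By (2), the Euler derivations of the gradings of $R$ form a lattice of rank $m-\operatorname{rank}\tilde B$ under addition. Also $m=\dim X$, and $m-n$ is the rank of $R^\times/\C^\times$. So $n$ and $\operatorname{rank}\tilde B$ depend only on $R$.
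\end{proof}

\subsection{Extreme terms of cluster monomials}
Let $\Sigma$ have full rank. Every cluster monomial of $\Sigma$ is a scalar multiple of $\mathbf x^gF(\hy_1,\dots,\hy_n)$, where $g\in\Z^m$ and $F$ is a polynomial with constant term $1$ \cite{FZ,GHKK}. We need the following result of Qin.

\begin{thm}[{\cite[Theorem 5.11]{Qin}}]\label{thm:qin}
Let $\mathbf x^gF(\hy)$ be a cluster monomial of a full rank seed $\Sigma$, and let $J$ be a set of mutable indices. Setting $\hy_j=0$ in $F$ for all $j\in J$ produces a cluster monomial of $\Sigma_J$.
\end{thm}

\begin{definition}\label{def:coherent}
Let $t$ be a unit of $R$ times $\prod_{j\in J}x_j^{m_j}$, where $J\subseteq\{1,\dots,n\}$ and all $m_j>0$. We say that $t$ is \emph{supported on $J$} in $\Sigma$. By Proposition~\ref{prop:gradings} for $\Sigma_J$, any grading of $R[t^{-1}]$ makes all $x_j$ homogeneous and gives $\deg\hy_k=0$ for $k\notin J$. The grading is \emph{coherent} if the integers $\deg\hy_j$, $j\in J$, are nonzero and have a constant sign within each component of $\Sigma$.
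\end{definition}

\begin{prop}\label{prop:extreme}
Let $t$ be supported on $J$ in a full rank seed $\Sigma$, and fix a coherent grading of $R[t^{-1}]$. Then the lowest and highest homogeneous terms of any cluster monomial of $\Sigma$ are cluster monomials of $\Sigma_J$.
\end{prop}

\begin{proof}
Reversing components of $\Sigma$ changes the cluster monomials of neither $\Sigma$ nor $\Sigma_J$. We may thus assume that $\deg\hy_j>0$ for all $j\in J$. The $\hy_k$ are algebraically independent and $F(0)=1$, so the lowest term of $\mathbf x^gF(\hy)$ is obtained by setting $\hy_j=0$ for $j\in J$. Theorem~\ref{thm:qin} applies. For the highest term, negate the grading.
\end{proof}

\subsection{Poisson brackets}
The next lemma is used only in Section~\ref{sec:rich}, to check coherence. A Poisson bracket is \emph{log-canonical} on a torus if $\{\log f,\log g\}:=\{f,g\}/fg$ is constant for all characters $f,g$. The computation in the second half of the proof is that of \cite{GSV}.

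\begin{lemma}\label{lem:poisson}
A Poisson bracket on $R$ that is log-canonical on the torus of one seed of $R$ is log-canonical on the torus of every seed of $R$. For each seed there are then constants $c_1,\dots,c_n$ such that
\[
\{\log x_j,\log\hy_k\}=\delta_{jk}c_k\quad(j\le m),\qquad b_{kj}c_k=-b_{jk}c_j\quad(j\le n).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the contraction of the Poisson bivector with $\Omega$. By hypothesis, $\eta$ is a linear combination of wedges of forms $\dlog f$, so it has at most a logarithmic pole along any divisor. By Lemma~\ref{lem:volume}, it is regular on the torus $T'$ of any other seed. Expand $\eta$ in the wedges of the forms $\dlog x'_j$. The coefficients have no poles on the compactification $(\mathbb P^1)^m$ of $T'$, so they are constant. Hence the bracket is log-canonical on $T'$.

Apply this to a seed and to its mutation at $k$. For $j\ne k$, equation \eqref{eq:exchange} shows that
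\[
\{\log x_j,\log(1+\hy_k)\}=\frac{\hy_k}{1+\hy_k}\{\log x_j,\log\hy_k\}
\]
is constant. So the constant $\{\log x_j,\log\hy_k\}$ is zero. The last identity is the skew-symmetry of $\{\log\hy_j,\log\hy_k\}=b_{kj}c_k$.
\end{proof}

\section{Comparison of tori}\label{sec:tori}

This section proves the Main Theorem, by showing that condition (3) forces the right inductive torus to be a cluster torus.

\subsection{The weave cluster structure}
We use the following properties of the weave structure. For the formulation of the last one, see also \cite[Theorem 2.12]{BGS}.

\begin{thm}[{\cite[Theorem 1.1, Corollary 3.7, Lemma 5.29, Corollary 8.5, Theorem 5.31]{CGGLSS}}]\label{thm:weave}
The variety $X(\beta)$ is smooth and irreducible of dimension $l-\ell(\wo)$, and $\C[X(\beta)]$ is factorial. The tori of all Demazure weaves are cluster tori of one cluster structure, which has full rank. Each coordinate $z_k$ is zero or a cluster monomial of this structure.
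\end{thm}

Let $F_k=B_{i_1}(z_1)\cdots B_{i_k}(z_k)\Bor$. By \cite[Section 3.3]{Compare}, the torus $T_\beta$ of the right inductive weave is the locus where $(\Bor,F_k)$ has relative position $\delta(i_1\cdots i_k)$ for every $k$. Likewise, the torus of the left inductive weave is the locus where $(F_k,\wo\Bor)$ has relative position $\delta(i_{k+1}\cdots i_l)$ for every $k$.

\subsection{Removing the first solid crossing}
Suppose that $\beta$ is not reduced, and let $i$ be the letter at its first solid crossing. The preceding letters form a reduced word for an element with right descent $i$. Changing this reduced word affects neither the later coordinates nor $T_\beta$, by Appendix~\ref{app}. We may therefore assume that
\[
\beta=\sigma\,i\,i\,\gamma\quad\text{with $\sigma i$ reduced,}\qquad\text{and we set}\qquad \beta'=\sigma\,i\,\gamma.
\]
Write the coordinates as $(a,s,t,z)$ on $X(\beta)$ and $(a,s',z')$ on $X(\beta')$, where $a$ belongs to $\sigma$ and $z,z'$ belong to $\gamma$. The solid crossings of $\beta'$ are the solid crossings of $\beta$ that lie in $\gamma$.

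\begin{lemma}\label{lem:step}
In this notation:
\begin{enumerate}
\item There is an isomorphism $\{t\ne0\}\cong X(\beta')\times\C^\times$, with $t$ as the second coordinate, that takes $T_\beta$ to $T_{\beta'}\times\C^\times$. Under it,
\begin{equation}\label{eq:step}
s=s'+t^{-1},\qquad z_k=t^{e_k}\bigl(z'_k+t\,q_k(t,z')\bigr),
\end{equation}
for some integers $e_k$ and polynomials $q_k$.
\item The locus $\{t=0\}$ is irreducible or empty.
\item No coordinate at a solid crossing vanishes identically on $X(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\ne0$, a computation in $\mathrm{SL}_2$ gives
\[
B_i(s)B_i(t)=B_i(s-t^{-1})\,\sx_i(-t)\chi_i(t).
\]
Put $s'=s-t^{-1}$ and $z'=\sx_i(-t)\chi_i(t)\cdot z$, using the action of $\Bor$ from Appendix~\ref{app}. This defines the isomorphism. The formula $z=\chi_i(t)^{-1}\sx_i(t)\cdot z'$ gives \eqref{eq:step}, because $\chi_i(t)$ rescales each coordinate by a power of $t$. The isomorphism forgets the flag between the two letters $i$ and keeps all the others. The condition defining $T_\beta$ at the first solid crossing is $t\ne0$, and the later conditions are those defining $T_{\beta'}$.

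(2) We have $B_i(s)B_i(0)=\sx_i(s)\chi_i(-1)\in\Bor$. Acting on $z$ by this element identifies $\{t=0\}$ with $\C\times\{(a,z''):B_{\sigma\gamma}(a,z'')\Bor=\wo\Bor\}$. The second factor is $X(\sigma\gamma)$ if $\delta(\sigma\gamma)=\wo$, and is empty otherwise.

(3) This follows from (1) by induction on the length of $\beta$.
\end{proof}

Each step splits off a factor $\C^\times$, so we carry an auxiliary torus through the induction.

\begin{prop}\label{prop:induction}
Let $S$ be an algebraic torus and $\cK$ a full rank cluster structure on $X(\beta)\times S$. If the coordinates at all solid crossings are cluster monomials of $\cK$, then $T_\beta\times S$ is a cluster torus of $\cK$.
\end{prop}

\begin{proof}
Let $R=\C[X(\beta)\times S]$. We use induction on the length of $\beta$. If $\beta$ is reduced, then $R=\C[S]$ and $R^\times/\C^\times$ has rank $\dim S$. By Lemma~\ref{lem:basic}(1) there are no mutable variables, and the cluster torus is $S$.

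Otherwise, use the notation of Lemma~\ref{lem:step}. By hypothesis, $t$ is supported on some set $J$ in some seed $\Sigma$ of $\cK$. Then $\Sigma_J$ is a full rank seed of
\[
R[t^{-1}]=\C[X(\beta')\times S][t^{\pm1}].
\]
Grade this ring by powers of $t$.

\emph{Step 1: the grading is coherent.} By Lemma~\ref{lem:step}(2), at most one prime divides $t$, so $|J|\le1$. There is nothing to check if $J$ is empty. Suppose that $J=\{j\}$ and $\deg\hy_j=0$. Then every $\hy_k$ has degree zero, so $R$ is a graded subring by Proposition~\ref{prop:gradings}(2). It then contains the homogeneous term $t^{-1}$ of $s=s'+t^{-1}$. This is impossible, since the prime $x_j$ divides $t$.

\emph{Step 2: the hypothesis passes to $\Sigma_J$.} Let $k$ be a solid crossing of $\beta'$. Then $z'_k\ne0$ by Lemma~\ref{lem:step}(3), so the lowest term of $z_k$ is $t^{e_k}z'_k$. By Proposition~\ref{prop:extreme} this is a cluster monomial of $\Sigma_J$. So is $z'_k$, because $t$ is now a unit.

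\emph{Step 3.} By induction, $T_{\beta'}\times\C^\times\times S=T_\beta\times S$ is the torus of a seed obtained from $\Sigma_J$ by mutations. The same mutations applied to $\Sigma$ give a seed of $\cK$ with this torus.
\end{proof}

\begin{example}
Let $\G=\mathrm{SL}_2$ and $\beta=1111$. The solid coordinates are $z_2,z_3,z_4$, and they do not form a cluster. With $t=z_2$, equation \eqref{eq:step} reads $z_3=t^{-2}z'_3+t^{-1}$. The lowest term is $(z_2z_3-1)/z_2$. So any cluster structure having $z_2$ and $z_3$ as cluster monomials also has the next weave variable $z_2z_3-1$, in a cluster with $z_2$.
\end{example}

\subsection{Proof of the Main Theorem}
The structure $\cK$ has full rank by Theorem~\ref{thm:weave} and Proposition~\ref{prop:gradings}(3). The implication $(3)\Rightarrow(2)$ is Proposition~\ref{prop:induction} with $S$ a point, and $(2)\Rightarrow(1)$ is Proposition~\ref{prop:torus}. For $(1)\Rightarrow(3)$, the solid coordinates are weave cluster monomials by Theorem~\ref{thm:weave} and Lemma~\ref{lem:step}(3), and equivalent structures have the same cluster monomials.\qed

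\section{Richardson varieties: coatoms and Schubert cells}\label{sec:rich}

We now prove Theorem~\ref{thm:rich}. Two new points arise. The function $t$ may have several prime factors, so coherence needs another argument. Also, the smaller interval may have new coatoms, and these are reached through \emph{highest} terms.

Fix a reduced word $\gamma$ for $w$. When $w\ne e$, write $\gamma=i\gamma'$, $w'=s_iw$ and $t=z_1$.

\subsection{Coatom coordinates}\label{ssec:coatoms}
The weights of the coordinates on $C_w$ are the inversions of $w$, which are distinct positive roots. For $u\lessdot w$, the weight $\rho$ of $z_u$ satisfies $u=s_\rho w$. By a theorem of Dyer, such a root spans an extreme ray of the cone generated by the inversions of $w$; see the discussion of short inversions in \cite{DHFM}. Hence a function on $C_w$ of weight $a\rho$, with $a\in\Z_{\ge0}$, is a scalar multiple of $z_u^a$.

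For a regular dominant weight $\lambda$, the ratio $\Delta_{u\lambda}/\Delta_{w\lambda}$ of extremal Pl\"ucker coordinates is such a function, with $a>0$. Since $\Delta_{u\lambda}$ is nonzero at the point $u\Bor$, we conclude:
\begin{equation}\label{eq:nonvanishing}
\text{if $Z\subseteq C_w$ and $u\Bor\in\overline Z$, then $z_u$ is not identically zero on $Z$.}
\end{equation}
In particular, $z_u\ne0$ on $\cR_{v,w}$ whenever $v\le u\lessdot w$. We write $z'_{u'}$ for the corresponding coordinates on $C_{w'}$.

\begin{lemma}\label{lem:top}
Let $u'\lessdot w'$ with $s_iu'<u'$. Let $u$ be the element other than $w'$ with $u'\lessdot u\lessdot w$, and put $u''=s_iu$. Then $u''\lessdot w'$. As a polynomial in $r$ with coefficients in $\C[C_{w'}]$, the function $z'_{u''}(\sx_i(r)p)$, $p\in C_{w'}$, has leading coefficient $c\,(z'_{u'})^a$ with $c\in\C^\times$ and $a\ge1$.
\end{lemma}

\begin{proof}
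The element $u$ is obtained by deleting a letter of $\gamma$ other than the first. So $u''<u$ and $u''\lessdot w'$. In particular $u''\ne u'$, and the lifting property gives $s_iu'\le u''$. Let $\rho',\rho''$ be the weights of $z'_{u'},z'_{u''}$. Since $\alpha_i$ is not an inversion of $w'$, the positive roots $\alpha_i,\rho',\rho''$ are distinct.

Let $p(s)\in C_{w'}$ be the point with $z'_{u'}=s$ and all other coordinates zero. This is the orbit of $w'\Bor$ under the root subgroup of $\rho'$. It lies in $\cR_{u',w'}$ for $s\ne0$ and tends to $u'\Bor$ as $s\to\infty$. The set
\[
Z=\{\sx_i(r)p(s): r\in\C,\ s\in\C^\times\}\subseteq\cR_{u',w'}\cup\cR_{s_iu',w'}
\]
lies in the irreducible surface $\overline{\cR_{s_iu',w'}}$. Its closure is irreducible and contains $\sx_i(\C)u'\Bor$. The latter is a curve, because $s_iu'<u'$, and it is disjoint from $Z$. So $\overline Z$ is the whole surface, and contains $u''\Bor$.

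By \eqref{eq:nonvanishing}, the polynomial $z'_{u''}(\sx_i(r)p(s))$ has a nonzero monomial $r^Ns^a$. Comparing weights gives $\rho''=N\alpha_i+a\rho'$, so $N,a\ge1$. The coefficient $f_d$ of $r^d$ in $z'_{u''}(\sx_i(r)p)$ has weight $\rho''-d\alpha_i$. Thus $f_N$ is nonzero of weight $a\rho'$, and equals $c\,(z'_{u'})^a$. If $f_d\ne0$ for some $d>N$, then $\rho''-d\alpha_i$ lies in the cone of inversions of $w'$, and
\[
a\rho'=\tfrac Nd\,(\rho''-d\alpha_i)+\bigl(1-\tfrac Nd\bigr)\rho''
\]
contradicts the extremality of $\rho'$.
\end{proof}

\subsection{The Deodhar recursion}
We recall the recursion of \cite{Deo,MR} in our coordinates. From $B_i(t)=\sy_i(t^{-1})\sx_i(-t)\chi_i(t)$ we obtain an isomorphism
\begin{equation}\label{eq:richstep}
\C^\times\times C_{w'}\xrightarrow{\ \sim\ }\{t\ne0\}\subset C_w,\qquad (t,p)\mapsto\sy_i(t^{-1})p.
\end{equation}
The point $p$ and its image lie in the same $\Bor_-$-orbit. The coordinates at the letters of $\gamma'$ are those of $\chi_i(t)^{-1}\sx_i(t)p$. Hence, for $u\lessdot w$ with $u\ne w'$,
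\begin{equation}\label{eq:richcoord}
z_u=t^{e_u}\,z'_{s_iu}(\sx_i(t)p)\qquad\text{for some }e_u\in\Z.
\end{equation}
There are two cases. They also define a torus $T_{v,\gamma}\subseteq\cR_{v,w}$ recursively, starting from a point.

\smallskip
\noindent\textbf{Case A: $v\le w'$.} Then \eqref{eq:richstep} identifies $\C^\times\times\cR_{v,w'}$ with $\{t\ne0\}\subseteq\cR_{v,w}$. We set $T_{v,\gamma}=\sy_i(\C^\times)T_{v,\gamma'}$.

\smallskip
\noindent\textbf{Case B: $v\not\le w'$.} Then $s_iv<v$, and $t=0$ on $\cR_{v,w}$. It follows that $\dot s_i^{-1}\cR_{v,w}$ is a closed subvariety of $\cR_{s_iv,w'}$, and the two are equal by dimension. We set $T_{v,\gamma}=\dot s_iT_{s_iv,\gamma'}$.

\smallskip
By \cite[Proposition 5.2]{MR}, $T_{v,\gamma}$ is the open Deodhar component. This is the unique open stratum obtained by prescribing the $\Bor_-$-orbit of each flag $F_k$. It is therefore the torus of the left inductive weave for $\gamma\gamma^c$.

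\subsection{Coherence}
We use the standard Poisson structures on $\G$ and $\G/\Bor$; see \cite{GYpois}. The action map $\G\times\G/\Bor\to\G/\Bor$ is Poisson, and $H$ acts by Poisson automorphisms. Each $\cR_{v,w}$ is the $H$-orbit of a symplectic leaf.

The bivector on $\G$ is the difference of the left and right translates of $\sum_{\alpha>0}e_\alpha\wedge f_\alpha$, for suitably normalized root vectors. The sum of the terms with $\alpha\neq\alpha_i$ is invariant under $\phi_i(\mathrm{SL}_2)$. Two facts follow by computing in rank one. First, the bivector at $\dot s_i$ is a multiple of the left translate of $e_{\alpha_i}\wedge f_{\alpha_i}$. Second, the elements $\sy_i(a)h$, with $h\in H$, form a Poisson subgroup on which
\begin{equation}\label{eq:rankone}
\{h^\mu,h^{\mu'}\}=0,\qquad\{\log a,\log h^\mu\}=\kappa\,\langle\mu,\chi_i\rangle
\end{equation}
for all weights $\mu,\mu'$ and a constant $\kappa\ne0$.

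\begin{lemma}\label{lem:coherent}
Assume Case A. Let $S$ be a torus, and let $t$ be supported on $J$ in a seed $\Sigma$ of $\cR_{v,w}\times S$. Then the grading of $\C[\cR_{v,w'}\times S][t^{\pm1}]$ by powers of $t$ is coherent.
\end{lemma}

\begin{proof}
\emph{Step 1: for all $v\le w$, the bracket is log-canonical on $T_{v,\gamma}$.} We use induction on $\ell(w)$. In Case A, pull back along the Poisson map $(\sy_i(a)h,p)\mapsto\sy_i(a)hp$. Then $t$ becomes $a^{-1}$, and a function $f$ of weight $\mu$ on $\cR_{v,w'}$ becomes $h^\mu f$. By \eqref{eq:rankone}, functions on $\cR_{v,w'}$ keep their brackets, and
\begin{equation}\label{eq:ham}
\{\log t,f\}=-\kappa\,\langle\mu,\chi_i\rangle f.
\end{equation}
This gives the inductive step, since characters of $T_{v,\gamma'}$ are weight vectors.

In Case B, the group $\sx_i(\C)$ preserves $\cR_{s_iv,w'}=C_{w'}\cap(C^v\cup C^{s_iv})$. It acts trivially by Proposition~\ref{prop:gradings}(1). So the vector field of $e_{\alpha_i}$ vanishes there, and $\dot s_i:\cR_{s_iv,w'}\to\cR_{v,w}$ is a Poisson isomorphism. This gives the inductive step in Case B.

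\emph{Step 2.} Give $S$ the zero bracket. The torus $T_{v,\gamma}\times S$ belongs to a weave seed with extra frozen variables, so Lemma~\ref{lem:poisson} applies to $\Sigma$. We claim that every $c_k$ is nonzero. Otherwise $\hy_k$ Poisson commutes with all functions. It is also invariant under $H\times S$, by Proposition~\ref{prop:gradings}(2). As $\cR_{v,w}\times S$ is the $(H\times S)$-orbit of a leaf, $\hy_k$ would be constant, which is false. The identity $b_{kj}c_k=-b_{jk}c_j$ now shows that $c_j/c_k>0$ for $j,k$ in the same component.

\emph{Step 3.} Let $E$ be the Euler derivation of the grading by powers of $t$, and $E'$ that of the action of $\chi_i$ on $\cR_{v,w}$. Since $t$ has weight $\alpha_i$, equation \eqref{eq:ham} says that $\{\log t,\cdot\}=\kappa(2E-E')$. Also $E'\hy_j=0$, by Proposition~\ref{prop:gradings}(2). With the exponents $m_j>0$ of Definition~\ref{def:coherent}, we get
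\[
2\kappa\deg\hy_j=\{\log t,\log\hy_j\}=m_jc_j\qquad(j\in J).
\]
Coherence follows from Step 2.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:rich} and Corollary \ref{cor:schubert}}

\begin{prop}\label{prop:richinduction}
Let $S$ be a torus and $\cK$ a full rank cluster structure on $\cR_{v,w}\times S$. If $z_u$ is a cluster monomial of $\cK$ whenever $v\le u\lessdot w$, then $T_{v,\gamma}\times S$ is a cluster torus of $\cK$.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$. The case $w=e$ is as in Proposition~\ref{prop:induction}.

In Case B, let $s_iv\le u'\lessdot w'$. If $s_iu'<u'$, the lifting property would give $v\le u'\le w'$. So $u=s_iu'$ satisfies $v\le u\lessdot w$, and the isomorphism $\dot s_i$ identifies $z_u$ with $z'_{u'}$. The inductive hypothesis applies to $\cR_{s_iv,w'}\times S$.

In Case A, the function $t=z_{w'}$ is a cluster monomial, supported on a set $J$ in a seed $\Sigma$ of $\cK$. Then $\Sigma_J$ is a full rank seed of $\cR_{v,w'}\times\C^\times\times S$. By Lemma~\ref{lem:coherent}, we can apply Proposition~\ref{prop:extreme} to the grading by powers of $t$. Let $v\le u'\lessdot w'$, and recall that $z'_{u'}\ne0$ on $\cR_{v,w'}$.
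\begin{itemize}
\item If $s_iu'>u'$, take $u=s_iu'$. By \eqref{eq:richcoord}, the lowest term of $z_u$ is a unit times $z'_{u'}$.
\item If $s_iu'<u'$, take $u$ as in Lemma~\ref{lem:top}. By that lemma and \eqref{eq:richcoord}, the highest term of $z_u$ is a unit times a positive power of $z'_{u'}$.
\end{itemize}
In both cases $v\le u\lessdot w$, so $z_u$ is a cluster monomial of $\Sigma$. Hence $z'_{u'}$ is a cluster monomial of $\Sigma_J$. By induction, $T_{v,\gamma'}\times\C^\times\times S=T_{v,\gamma}\times S$ is a cluster torus in the class of $\Sigma_J$, and so of $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
The coordinates $z_k$ generate $\C[K_{v,w}]$, so $(1)\Rightarrow(2)$ follows from Theorem~\ref{thm:weave}.

Assume (2), and let $v\le u\lessdot w$. The generating cluster monomials are $H$-weight vectors, by Proposition~\ref{prop:gradings}. The weight $\rho$ of $z_u\ne0$ is therefore the weight of a product of nonconstant generators. The weight of each factor is a nonempty sum of inversions of $w$. Since $\rho$ is extremal, there is only one factor. It has weight $\rho$, so it is a scalar multiple of $z_u$ by Section~\ref{ssec:coatoms}. This proves (3).

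Finally, $\cK$ has full rank by the Main Theorem, and $T_{v,\gamma}$ is a weave torus. So $(3)\Rightarrow(1)$ follows from Propositions~\ref{prop:richinduction} and~\ref{prop:torus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
Such a structure exists by \cite{GLSkm} in simply-laced type and by \cite{GYint} in general. Consider any such structure. Its exchange matrices have no zero column, because $\C[C_w]$ has no nonconstant units. Inverting the frozen variables gives a cluster structure on $\cR_{e,w}$. Its cluster variables generate $\C[C_w]=\C[K_{e,w}]$, so it is equivalent to the weave structure by Theorem~\ref{thm:rich}.
\end{proof}

\appendix
\section{Notation and conventions}\label{app}

\subsection{Pinnings and coordinates}
Let $\G$ be a simply connected simple group over $\C$, with opposite Borel subgroups $\Bor,\Bor_-$, their unipotent radicals $\mathsf U,\mathsf U_-$, maximal torus $H=\Bor\cap\Bor_-$ and simple roots $\alpha_i$. The longest element of the Weyl group is $\wo$. A pinning gives homomorphisms $\phi_i:\mathrm{SL}_2\to\G$, and we set
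\[
\sx_i(z)=\phi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
\sy_i(z)=\phi_i\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
\chi_i(z)=\phi_i\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},
\]
\[
B_i(z)=\phi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad \dot s_i=B_i(0).
\]
For a word $\gamma=i_1\cdots i_l$, put $B_\gamma(z)=B_{i_1}(z_1)\cdots B_{i_l}(z_l)$. The partial products identify $\C^l$ with the variety of sequences of flags that start at $\Bor$ and have consecutive relative positions $s_{i_1},\dots,s_{i_l}$. So $\Bor$ acts algebraically on $\C^l$, with $bB_\gamma(z)\Bor=B_\gamma(b\cdot z)\Bor$, and likewise for each prefix of $\gamma$.

A function $f$ has \emph{weight} $\mu$ if $f(hp)=h^\mu f(p)$ for $h\in H$. The coordinate $z_k$ has weight $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. If $\gamma$ is a reduced word for $w$, these weights are the \emph{inversions} of $w$. In that case $B_\gamma$ is an isomorphism from $\C^l$ onto $(\mathsf U\cap\dot w\mathsf U_-\dot w^{-1})\dot w$, where $\dot w=B_\gamma(0)$. This subvariety of $\G$ does not depend on the reduced word.

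\subsection{Richardson varieties and Bruhat order}
Set $C_w=\Bor w\Bor/\Bor$, $C^v=\Bor_-v\Bor/\Bor$ and $\cR_{v,w}=C^v\cap C_w$. The union $C^v\cup C^{s_iv}$ is stable under $\phi_i(\mathrm{SL}_2)$. The variety $\cR_{v,w}$ is nonempty exactly when $v\le w$. It is then irreducible of dimension $\ell(w)-\ell(v)$, and its closure is the union of the $\cR_{a,b}$ with $v\le a\le b\le w$.

A Bruhat interval of length two has exactly two middle elements. We use the \emph{lifting property} in the form that $a\mapsto\min(a,s_ia)$ and $a\mapsto\max(a,s_ia)$ preserve Bruhat order. See \cite[Chapter 2]{BB}.

\end{document}
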